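\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\K{\mathcal{K}}
\newcommand\Pat{\mathcal{P}}
\newcommand\Leg{\mathit{Leg}}
\newcommand\Sat{\mathit{Sat}}
\newcommand\St{\mathit{St}}
\newcommand\tb{\mathit{tb}}
\newcommand\rot{\mathit{rot}}
\newcommand\tbar{\overline{t}}
\newcommand\Z{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Legendrian satellites and thickenings of solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Etnyre and V\'ertesi for Legendrian satellites of a uniformly thick, Legendrian simple knot type, under one extra hypothesis on the companion. The hypothesis concerns convex tori with four dividing curves, which the original argument passes over. We verify it when all Legendrian representatives of the companion satisfy $\tb+|\rot|\le -2g-1$. We also show that without it the theorem is false in a tight handlebody. We do not prove the theorem for all companions in $S^3$.
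\end{abstract}
\maketitle

\section{Introduction}

Etnyre and Honda \cite{EH03} described the Legendrian representatives of a connected sum in terms of those of its summands. Etnyre and V\'ertesi \cite{EV} gave a description of the same kind for satellite knots. This paper shortens the proof of their theorem and isolates a case in which that proof needs a further hypothesis.

We first fix notation. Unless we say otherwise, knots are oriented and lie in the standard contact $S^3$. For a nontrivial knot type $\K$, let $\Leg(\K)$ be the set of Legendrian isotopy classes in $\K$. Let $\Leg(\K;\tbar)$ consist of those with the maximal Thurston--Bennequin invariant $\tbar$; these are the \emph{peaks}. For a pattern $\Pat$ in the standard contact solid torus $V$, define $\Leg_V(\Pat)$ in the same way, and let $\Delta$ denote a right-handed full twist of $V$. Placing a Legendrian pattern in a standard neighborhood of a peak defines a map
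\[
\Sat\colon \Leg_V(\Delta^{-\tbar}\Pat)\times\Leg(\K;\tbar)\to\Leg(\Pat(\K)),\qquad (Q,L)\mapsto Q(L).
\]
One wants to know whether this map is onto, and which pairs have the same image.

The knot type $\K$ is \emph{Legendrian simple} if $\tb$ and $\rot$ classify its Legendrian representatives. A \emph{thickening} of a solid torus $N$ is a solid torus $M\supset N$ with $M\setminus N$ a product $T^2\times I$. The knot type is \emph{uniformly thick} \cite{EH05} if every solid torus representing it has a thickening that is a standard neighborhood of a peak. (The product condition is automatic for nested solid tori of the same nontrivial knot type \cite{Sch}.) Our extra hypothesis is the following.

\begin{definition}
Let $N$ be a solid torus whose convex boundary has at least four dividing curves. A bypass attached from outside \emph{straddles} a dividing curve $c$ if its attaching arc crosses $c$ and ends on the two neighbors of $c$. Two dividing curves are \emph{compatible} if a single thickening of $N$ contains a bypass straddling each of them.

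We say $\K$ \emph{has compatible bypasses} if the following holds for every $N$ representing $\K$ with exactly four dividing curves: when two opposite curves are each straddled by a bypass, they are compatible.
\end{definition}

\begin{theorem}\label{main}
Let $\K$ be uniformly thick and Legendrian simple, and suppose it has compatible bypasses. Let $\Pat$ satisfy the symmetry hypotheses of Section~\ref{sat}, and let $\sim$ be the relation of Definition~\ref{rel}. Then $\Sat$ induces a bijection
\[
\frac{\Leg_V(\Delta^{-\tbar}\Pat)\times\Leg(\K;\tbar)}{\sim}\longrightarrow\Leg(\Pat(\K))
\]
that commutes with stabilization.
\end{theorem}

Without the assumption on bypasses this is \cite[Theorems~1.1 and~5.9]{EV}, so we fall short of the statement made there. The reason lies in the proof of \cite[Theorem~5.7]{EV}. That proof regards a solid torus of integer slope as a standard neighborhood. It also identifies two minimal standard thickenings of a solid torus by a contactomorphism fixing that solid torus. Both steps are justified when there are two dividing curves, but the discretized isotopy used there can produce tori with more. We reduce those tori to the case of four dividing curves, and we settle that case for a class of companions.

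\begin{theorem}\label{criterion}
Let $\K$ have genus $g$. If $\tb(L)+|\rot(L)|\le-2g-1$ for every $L\in\Leg(\K)$, then $\K$ has compatible bypasses.
\end{theorem}

For these knot types we therefore prove the theorem of \cite{EV} exactly as stated. The inequality holds for negative torus knots \cite{EH01} and for the twist knots $K_m$, $m\ge1$, of \cite{ENV}. It is preserved by connected sum \cite{EH03}. In general the case of four dividing curves is a real obstruction.

\begin{theorem}\label{example}
There is a tight genus two handlebody $H$ containing a uniformly thick, Legendrian simple knot type, and a pattern satisfying the symmetry hypotheses, for which the map in Theorem~\ref{main} is not injective.
\end{theorem}

The pattern has three components, as the definition in \cite{EV} allows. Thus a proof of the full statement must use some property of $S^3$ that $H$ lacks, and the argument in \cite{EV} does not appear to use one. We do not know whether the full statement is true.

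The proof in \cite{EV} discretizes an isotopy of tori. It uses the simple connectivity of a space of contact structures on $V$, and it passes through an intermediate theorem for companions with arbitrary $\tb$. We need none of these for Theorem~\ref{main}. We show that two standard neighborhoods of peaks give equivalent pairs whenever they thicken a common solid torus around the satellite. The equivalence class is then locally constant along any path of solid tori.

Several of the ideas are borrowed. The comparison of thickenings by the sign of a basic slice is from \cite[Lemma~5.6]{EV}, following \cite{EH05}. Template attaching is due to Honda \cite{Ho01}, and the method of following a convex surface through an isotopy is due to Colin \cite{Co} and Honda \cite{Ho02}. Finding bypasses on a Seifert surface by counting Euler characteristics goes back to \cite{EH01}; see also \cite{Et}. The closest earlier result on the phenomenon in Theorem~\ref{example} is that of Dalton, Etnyre and Traynor \cite{DET} on permuting parallel copies of a peak in $S^3$. We do not use it.

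Section~\ref{prelim} recalls the satellite construction and the facts about convex surfaces that we need. Section~\ref{proof} proves Theorem~\ref{main}. Theorems~\ref{criterion} and~\ref{example} are proved in Section~\ref{four}.

\section{Preliminaries}\label{prelim}

\subsection{Satellites, patterns and charts}\label{sat}

Let $V=\{y^2+z^2\le1\}\subset J^1S^1$, with contact structure $\ker(dz-y\,d\theta)$ and core $C=\{y=z=0\}$. All contact maps preserve coorientations. A \emph{chart} is a contact embedding $\phi$ of $V$. Its \emph{core} is $L=\phi(C)$, and its image is a \emph{standard torus}. The Legendrian satellite \cite{Ng} is $Q(L)=\phi(Q)$. It is well defined by the following familiar rescaling argument.

\begin{lemma}\label{charts}
Two charts with Legendrian isotopic cores are isotopic through charts.
\end{lemma}

\begin{proof}
After a contact isotopy the charts $\phi$ and $\phi'$ agree on $C$. Precomposing with the contact dilations $\delta_r(\theta,y,z)=(\theta,ry,rz)$, we need only connect the germ $h=\phi^{-1}\phi'$ along $C$ to the identity. The family $\delta_r^{-1}h\delta_r$ extends smoothly to $r=0$, where it is a fiberwise linear contactomorphism. Such a map has the form $(\theta,\,uy+u'z,\,uz)$ for a positive function $u(\theta)$. Now deform $u$ linearly to $1$.
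\end{proof}

Let $\zeta,\sigma\colon V\to V$ be charts whose cores are the stabilizations $\St_+C$ and $\St_-C$. By the lemma they commute up to isotopy, and
\[
(\zeta Q)(L)=Q(\St_+L),\qquad(\sigma Q)(L)=Q(\St_-L).
\]
Let $f(\theta,y,z)=(-\theta,-y,z)$. This is a contactomorphism of $V$ that reverses $C$. The \emph{symmetry hypotheses} of \cite{EV} are as follows.
\begin{itemize}
\item If two solid tori present the same knot $S$ as the satellite $\Pat(\K)$, their boundaries are smoothly isotopic in the complement of $S$.
\item If $\Pat$ has winding number zero, then $-\K=\K$ and $f(\Pat)=\Pat$.
\end{itemize}

\begin{definition}\label{rel}
Let $L$ and $L'$ be peaks with $\rot(L')=\rot(L)+2d$, where $d>0$, such that no peak has a rotation number strictly between theirs. A \emph{valley move} exchanges $(\zeta^dR,L)$ and $(\sigma^dR,L')$, where $R\in\Leg_V(\Delta^{d-\tbar}\Pat)$. Two pairs are related by $\sim$ if a sequence of valley moves joins them. When the winding number is zero, the sequence may begin by replacing $(Q,L)$ with $(fQ,-L)$.
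\end{definition}

\subsection{Convex surfaces and solid tori}

We assume the basic theory of convex surfaces \cite{Gi,Ho00}. We use Giroux's flexibility theorem without comment to adjust characteristic foliations, always within thin collars that miss the satellite. The class $a\lambda+b\mu$ has slope $b/a$, where $\mu$ is the meridian and $\lambda$ is the preferred longitude. The slope of a solid torus is that of the dividing curves on its boundary. We need five standard facts.

\begin{enumerate}
\item[(F1)] A tight solid torus with two longitudinal dividing curves is standard, and its slope is the contact framing of its core. Every Legendrian knot in $V$ that is smoothly isotopic to $C$ is Legendrian isotopic to some $\St_+^a\St_-^bC$ \cite{Ho00,EH01,DG}.

\item[(F2)] Let $N$ have convex boundary of slope $s$ and a standard thickening $M$ of slope $t$. Then $-\infty<s\le t$. Suppose also that $N$ has two dividing curves and that $n-1<s<n$ with $n\in\Z$. Then there are concentric standard tori $N_0\subset N\subset N_1\subset M$, with $N_0$ of slope $n-1$ and $N_1$ of slope $n$. For any such $N_0$ and $N_1$, the core of $N_0$ is a stabilization of the core of $N_1$. The sign of this stabilization is determined by the contact structure on $N\setminus N_0$, and it determines the contact structure on $N_1\setminus N$. This is the classification of basic slices \cite{Ho00}.

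\item[(F3)] Let $\Sigma$ be a convex surface, not a disk, with a Legendrian boundary component on a convex torus $T$. A \emph{cap} is a half-disk of $\Sigma$, cut off by a dividing arc, that contains no other dividing curve. A cap along $T$ gives a nearby bypass for $T$, whose attaching arc is centered on the dividing curve of $T$ that meets the cap. If $\Sigma$ is an annulus with more dividing endpoints on one boundary component than on the other, it has a cap along the former \cite{Ho00}.

\item[(F4)] An $S^1$-invariant contact structure on $F\times S^1$, with $F$ a disk or an annulus, is encoded by its dividing set on $F$. If this set meets every boundary component and has only arcs, the structure is tight. If it has both an arc and a contractible closed curve, the structure is overtwisted. If $F$ is an annulus and the set consists of arcs that cross $F$, the layer is $I$-invariant. The layer obtained by attaching a bypass that straddles $c$ is of this form: its annulus has one cap, around $c$, and all other arcs cross. Every tight solid torus with longitudinal dividing curves is also of this form \cite{Ho00,Ho01}.

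\item[(F5)] Two properly embedded convex surfaces that are smoothly isotopic relative to a common Legendrian boundary of negative twisting are joined by a sequence of convex surfaces, in which consecutive terms differ by one bypass. In a tight manifold, suppose one half of an attaching arc cuts a half-disk from a dividing curve, and the remaining endpoint is not on that half-disk. Then the bypass is \emph{trivial}: it leaves the dividing set unchanged and its layer is $I$-invariant. On a disk, every nontrivial attaching arc meets three different dividing arcs \cite{Co,Ho02}.
\end{enumerate}

By (F1) and Lemma~\ref{charts}, every chart $V\to V$ whose core is smoothly isotopic to $C$ is isotopic to some $\zeta^a\sigma^b$. Fact (F5) is used only in Section~\ref{four}.

\section{Satellites}\label{proof}

In this section $\K$ is as in Theorem~\ref{main}, and we fix a Legendrian satellite $S$. All solid tori denoted by $N$ or $M$ represent $\K$, contain $S$ in their interiors, and have oriented cores. Thickenings respect these orientations.

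Call $M$ \emph{maximal} if it is the image of a chart $\phi$ whose core $L$ is a peak. The pair $(\phi^{-1}S,L)$ then depends only on $M$, since a chart from $V$ onto $V$ that preserves the direction of the core is isotopic to the identity. Write $[M]$ for the class of this pair modulo valley moves.

\subsection{Tori with two dividing curves}

\begin{lemma}\label{two}
If $M$ and $M'$ are maximal thickenings of a solid torus $N$ whose convex boundary has two dividing curves, then $[M]=[M']$.
\end{lemma}

\begin{proof}
Let $s$ be the slope of $N$ and let $n=\lceil s\rceil$. We first find charts $\psi$ into $M$ and $\psi'$ into $M'$ such that $\psi^{-1}S=\psi'^{-1}S$, and whose cores have $\tb=n$ and equal rotation numbers.

If $s=n$, take both to be a chart onto $N$. Otherwise choose $N_0\subset N\subset N_1\subset M$ and $N\subset N_1'\subset M'$ as in (F2). The two stabilizations have the same sign, because it is read from $N\setminus N_0$. So the cores of $N_1$ and $N_1'$ have the same rotation number, and there is a contactomorphism $h\colon N_1\to N_1'$ fixing $N$. Take $\psi$ onto $N_1$ and put $\psi'=h\psi$.

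Let $Q_0=\psi^{-1}S$. Comparing $\psi$ and $\psi'$ with charts for $M$ and $M'$ shows that the two pairs are $(\zeta^a\sigma^bQ_0,L)$ and $(\zeta^{a'}\sigma^{b'}Q_0,L')$, where
\[
a+b=a'+b',\qquad \rot(L)+a-b=\rot(L')+a'-b'.
\]
We may assume that $d=a-a'\ge0$. Put $R=\zeta^{a'}\sigma^bQ_0$. The pairs are then $(\zeta^dR,L)$ and $(\sigma^dR,L')$, and $\rot(L')=\rot(L)+2d$.

If $d=0$, they are equal by Legendrian simplicity. Otherwise, pair each peak of rotation number $\rot(L)+2e$, for $0\le e\le d$, with the pattern $\zeta^{d-e}\sigma^eR$. Consecutive pairs in this list differ by a valley move.
\end{proof}

\subsection{Tori with more dividing curves}

\begin{lemma}\label{template}
Let $\partial N$ be convex with $2k\ge4$ dividing curves. Let $A$ and $A'$ be the layers of bypasses straddling $c$ and $c'$.
\begin{enumerate}
\item If $c=c'$, some contactomorphism of $S^3$ fixes $N$ and takes $A$ to $A'$.
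\item If $c\ne c'$, then $c$ and $c'$ are compatible, except possibly when $k=2$ and they are opposite.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the dividing curves $c_j$, $j\in\Z/2k$, so that $c=c_0$ and $c'=c_i$ with $0\le i\le k$. In the description (F4), the dividing arcs on the annuli end at points $p_j$, with $c_j$ between $p_j$ and $p_{j+1}$.

Let $X$ be the exterior of $N$. Let $U_j$ be the layer of a bypass straddling $c_j$ from the \emph{inside}, and glue it abstractly to $X$ in place of $N$. For $j=\pm1$ all the arcs on the annulus of $U_j\cup A$ cross, so this layer is $I$-invariant. Absorbing it into a collar gives
\begin{equation}\label{absorb}
U_{\pm1}\cup X\cong X\setminus A.
\end{equation}

Suppose $i=0$. By (F4) there is a contactomorphism $A\to A'$ fixing $\partial N$. Use it to carry the product structure of $U_1\cup A$ to $U_1\cup A'$. The resulting contactomorphism $X\setminus A\cong U_1\cup X\cong X\setminus A'$ agrees with $A\to A'$ on the boundary. These two maps and the identity of $N$ together prove (1).

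The case $i=1$ cannot occur. The annulus of $U_1\cup A'$ would have a contractible closed dividing curve, whereas $U_1\cup X$ is tight by \eqref{absorb}.

Finally suppose $i\ge2$ and $k\ge3$. Then $p_i$ and $p_{i+1}$ are different from $p_{-1},p_0,p_1$, so the arcs through them cross both $U_{-1}$ and $A$. In $U_{-1}\cup A'$ these two arcs join to bound a cap, which gives a bypass for the boundary of $U_{-1}\cup X$. By \eqref{absorb} it corresponds to a bypass for $N\cup A$. The layer $A''$ of this bypass joins the two arcs of $A$ that start at $p_i$ and $p_{i+1}$. The annulus of $A\cup A''$ therefore has caps around both $c_0$ and $c_i$. By (F3), the thickening $N\cup A\cup A''$ contains bypasses straddling both.
\end{proof}

\begin{lemma}\label{common}
If $M$ and $M'$ are maximal thickenings of the same solid torus $N$, then $[M]=[M']$.
\end{lemma}

\begin{proof}
Perturb $\partial N$ to be convex, with $2k$ dividing curves, and induct on $k$. The case $k=1$ is Lemma~\ref{two}, so let $k\ge2$. A convex annulus in $M\setminus N$ with meridional ruling curves as boundary has two dividing endpoints on $\partial M$ and at least four on $\partial N$. By (F3), $M$ contains the layer $A$ of a bypass straddling some curve $c$. Likewise $M'$ contains a layer $A'$ for some curve $c'$.

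Suppose $c=c'$, and let $h$ be the contactomorphism of Lemma~\ref{template}(1). It fixes $N\supset S$ and preserves $\tb$ and $\rot$. So $h(M)$ is maximal, and by Legendrian simplicity it gives the same pair as $M$. Both $h(M)$ and $M'$ thicken $N\cup A'$, which has $2k-2$ dividing curves. By induction, $[M]=[h(M)]=[M']$.

If $c\ne c'$, the two curves are compatible, by Lemma~\ref{template}(2) or by hypothesis. Uniform thickness gives a maximal thickening $M''$ of $N$ that contains bypasses straddling both. Applying the previous case twice gives $[M]=[M'']=[M']$.
\end{proof}

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
A valley move preserves the satellite, because $\St_+^dL=\St_-^dL'$ by Legendrian simplicity. Replacing a chart $\phi$ by $\phi f$ shows that $(fQ)(-L)=Q(L)$. So $\Sat$ descends to the quotient. It commutes with stabilization of the pattern because stabilization is local.

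Any Legendrian knot in $\Pat(\K)$ lies in a solid torus that presents it as a satellite, and this solid torus has a maximal thickening. A chart for the thickening pulls the knot back to a Legendrian pattern of type $\Delta^{-\tbar}\Pat$. Thus $\Sat$ is onto.

Now suppose that two pairs have the same image. After a contact isotopy they present one knot $S$ in maximal tori $M$ and $M'$. The symmetry hypotheses give a smooth path of solid tori $N_u$, $u\in[0,1]$, from $M$ to $M'$, all containing $S$ in their interiors. If the winding number is nonzero, the path respects the orientations of the cores, since these are determined by the homology class of $S$. If it is zero, we arrange this by first replacing $(Q,L)$ with $(fQ,-L)$ if necessary.

For each $u$ choose a maximal thickening $M_u$ with $N_u$ in its interior. For $v$ near $u$, both $M_u$ and $M_v$ thicken $N_v$. By Lemma~\ref{common} the function $u\mapsto[M_u]$ is locally constant, and hence constant. The same lemma gives $[M]=[M_0]$ and $[M_1]=[M']$. Therefore $[M]=[M']$.
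\end{proof}

\section{Tori with four dividing curves}\label{four}

\subsection{Seifert surfaces}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\partial N$ have four dividing curves, and let $A$ and $A'$ be layers of bypasses straddling opposite curves $c$ and $c'$. Suppose the Seifert longitude meets each dividing curve $b$ times. Then $b>0$, since otherwise a Legendrian divide would represent $\K$ with $\tb=0$. Let $\ell$ be a ruling curve in the class of this longitude, so that $\tb(\ell)=-2b$.

In $A$ there is a convex annulus from $\ell$ to a ruling curve $\ell_1$ on the outer boundary, whose dividing set is the $b$-fold cover of the one in (F4). It has $b$ caps, all meeting $c$, and $2b$ crossing arcs. The caps have the same sign. We take it to be positive, the other case being symmetric. Then $\tb(\ell_1)=-b$ and $\rot(\ell)=\rot(\ell_1)+b$. The hypothesis gives $|\rot(\ell_1)|\le b-2g-1$, and so
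\[
\rot(\ell)\ge2g+1.
\]

We claim that every convex genus $g$ Seifert surface $\Sigma$ for $\ell$ has at least two positive caps. It has $2b$ dividing arcs, and its positive and negative regions satisfy \cite{Ka}
\[
\chi(R_+)+\chi(R_-)=1-2g+2b,\qquad\chi(R_+)-\chi(R_-)=\rot(\ell).
\]
For a component $R$ of $R_+$, let $m(R)$ be the number of dividing arcs in its boundary. Then
\[
\sum_R\bigl(2\chi(R)-m(R)\bigr)=2\chi(R_+)-2b=1-2g+\rot(\ell)\ge2.
\]
By tightness no component is a disk with $m(R)=0$. So the only positive terms come from caps, and each cap contributes $1$. This proves the claim. If $\Sigma$ lies in the exterior of $N$, each positive cap meets $c$ or $c'$, because signs alternate along $\ell$.

Next we claim that a bypass attached to $\Sigma$ preserves at least one positive cap. This is clear if the attaching arc meets at most one of them. If it meets two, then the half of the arc in $R_+$ lies inside one cap, and the remaining endpoint lies on the other. Such a bypass is trivial by (F5).

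Now extend the annulus in $A$ to a convex genus $g$ Seifert surface $\Sigma_0$ in the exterior of $N$. It has a positive cap meeting $c$. The same construction in $A'$ gives a surface with a positive cap meeting $c'$. Since $A'$ is a collar, we may choose this surface to be smoothly isotopic to $\Sigma_0$ relative to $\ell$. Join the two surfaces by a sequence as in (F5).

Consecutive surfaces in the sequence have a positive cap in common. Hence some surface has positive caps meeting both $c$ and $c'$. Applying (F3) to two parallel copies of this surface gives disjoint bypasses straddling $c$ and $c'$. A neighborhood of their union with $N$ is the required thickening.
\end{proof}

\subsection{An example in a handlebody}

The idea is to let the bypasses at $c$ and $c'$ be the same bypass, seen from the two ends of a $1$-handle.

\begin{proof}[Proof of Theorem~\ref{example}]
Let $N=D^2\times S^1$ be the $S^1$-invariant solid torus with two dividing arcs on $D^2$. Its boundary has four longitudinal dividing curves. For two opposite curves $c$ and $c'$, adding a cap around either one joins the two arcs into a single arc. Choose disjoint attaching arcs $\alpha$ and $\alpha'$ straddling $c$ and $c'$. Attaching a bypass along $\alpha$ gives a standard torus $M$, and attaching one along $\alpha'$ gives a standard torus $M'$. Both have slope $0$ in the product framing.

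On $\partial M$ the arc $\alpha'$ crosses both of the annuli between the dividing curves. A bypass attached along it from inside would therefore produce a torus of slope $1/j$ for some integer $j$ \cite{Ho00}. In the same way, $\alpha$ determines a slope $1/j'$ on $\partial M'$. Changing $\alpha'$ by a longitudinal Dehn twist in an annulus adjacent to $c'$ shifts $j$ and $j'$ by the same amount, so we may assume that both are positive. By (F2), neither of these inner bypasses exists.

Let $D\supset\alpha$ and $D'\supset\alpha'$ be disjoint disks in $\partial N$ with Legendrian boundary, each carrying three parallel dividing arcs. Such a disk has just one nontrivial attaching arc up to isotopy. Let $Z=D^2\times[0,1]$ be the layer of the corresponding bypass. Turned upside down, $Z$ is again such a layer. Form $H$ by gluing the two ends of $Z$ to $D$ and $D'$. The signs of the regions can be matched, since a half turn of the disk exchanges them. Cutting $H$ along $D'$ gives $M$, and cutting along $D$ gives $M'$.

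We regard $D$ and $D'$ as cocores of the handle with the same boundary. We claim that for every convex disk $E$ isotopic to them relative to the boundary, the cut manifold $H\setminus E$ is tight and $E$ has the dividing set of $D$ or of $D'$. In particular $H\setminus E$ is a standard torus.

By (F5) it suffices to show that one bypass preserves these properties, and trivial bypasses do. By symmetry, suppose that $E$ has the dividing set of $D'$, so that $H\setminus E$ is a copy of $M$. A nontrivial bypass is attached from inside to one of the two copies of $E$ in $\partial M$. On one copy it would be the inner bypass along $\alpha'$, which does not exist. On the other copy, removing it restores the dividing set of $\partial N$ and leaves a tight solid torus $N^*$.

By (F4) there are two possibilities for $N^*$, given by the two ways to draw two arcs on a disk. Only $N$ remains tight when a bypass is attached along $\alpha$, so $N^*\cong N$. The new cut manifold is $N^*$ with a bypass attached along $\alpha'$. This is a copy of $M'$, and the claim follows.

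An overtwisted disk would miss some such $E$, so $H$ is tight. Let $\K$ be the knot type of the core of $N$. Every solid torus representing $\K$ thickens to some $H\setminus E$. Two consecutive cut manifolds contain a common solid torus of slope $0$, and by (F1) a Legendrian divide on its boundary is isotopic to both cores. So all these cores are Legendrian isotopic to one knot $L$, and every Legendrian representative of $\K$ is some $\St_+^a\St_-^bL$. Thus $\K$ is uniformly thick and Legendrian simple, where the classical invariants are measured against fixed trivializations. It has one peak, so there are no valley moves.

Finally, let $S\subset N$ consist of three Legendrian fibers. Take one over the first dividing arc, oriented negatively, and two over the second, oriented positively. The winding number is $1$. An incompressible torus in $H\setminus S$ can be isotoped off $D$ and then made a union of fibers. If it encloses all of $S$, it is parallel to $\partial N$. So the symmetry hypotheses hold.

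Orient the two dividing arcs of $D^2$ as the boundary of the positive region. The cap around $c$ concatenates them in one order, and the cap around $c'$ concatenates them in the other. Hence both $M$ and $M'$ present $S$ as three strands $\{y=0,\ z=\text{constant}\}$ in $V$. In one presentation the negative strand is lowest, and in the other it is highest.

Traynor \cite{Tr} proved that no Legendrian isotopy in $J^1S^1$ interchanges the two components of $\{y=0,\ z=0\}\cup\{y=0,\ z=1\}$. An isotopy between our two patterns would give such an interchange after forgetting one positive strand. So the patterns are distinct, while their satellites with companion $L$ are equal.
\end{proof}

\end{document}
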